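\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{normlemma}[theorem]{The Norm Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{disclaimer}[theorem]{Disclaimer}
\newtheorem{problem}[theorem]{Open Problem}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Dih}{{\rm Dih}}
\newcommand{\CPF}{{\sf CPF}}
\newcommand{\Park}{{\sf Park}}
\newcommand{\Cat}{{\rm Cat}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\wt}{{\sf wt}}
\newcommand{\rk}{{\sf rk}}
\newcommand{\Nrm}{{\sf Nrm}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}

\title[Dihedral symmetry and diagonal coinvariants]{Dihedral Symmetry of Fuss-Catalan Objects\\ and the Bigrading of Diagonal Coinvariants}
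\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bigrading of the diagonal coinvariants of $\Sn$ comes from an action of $GL_2$. We determine the restriction of this action to two dihedral subgroups, for every Fuss parameter $k$. Up to explicit sign twists, the symmetry group of the $(kn+2)$-gon acts as it does on the homology of the complex of labelled polygon dissections, and the symmetry group of the $kn$-gon acts as it does on labelled $k$-divisible noncrossing partitions. For $k=1$ the first statement is the $q,t$-dihedral sieving conjecture of Josuat-Verg\`es. The second extends the character formula for noncrossing parking spaces from rotations to reflections.

We prove the first statement for all rational slopes. For coprime $n$ and $b$ we define a simplicial complex carrying the symmetries of a $(b+1)$-gon. Its homology lies in a single degree, and it has a filtration that recovers the area grading on rational parking functions. The trace of a reflection is found by factoring lattice paths in a quaternion algebra and taking norms.
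\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the $q,t$-grading of diagonal coinvariants is seen by the Fuss-Catalan objects of type $A$. We first describe the setting, then work out the smallest interesting case, and then list the results.

\subsection{Fuss-Catalan Objects and Their Symmetries}
Armstrong's memoir \cite{Arm} compares three families attached to a finite Coxeter group $W$ and an integer $k\geq1$: the noncrossing partitions $NC^{(k)}(W)$, the nonnesting partitions $NN^{(k)}(W)$ (for Weyl groups), and the cluster complex $\Delta^{(k)}(W)$ of Fomin and Reading \cite{FR}. Its last open problem asks what the bigrading of diagonal coinvariants means for each of them. The memoir also points out that the first and third families carry analogous dihedral symmetries. For $W=\Sn$ these are the symmetries of a $kn$-gon and of a $(kn+2)$-gon. Three lines of work bear on this problem.

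\medskip\noindent{\bf Lattice paths.}
The nonnesting side is the best understood. Haiman \cite{Hai} proved that the diagonal coinvariants have bigraded character $\nabla e_n$. Garsia and Haiman \cite{GH} had shown that one of the two gradings of $\nabla e_n$ is distributed like the area of Dyck paths. Both gradings are described by the shuffle formula \cite{HHLRU}, which was proved by Carlsson and Mellit \cite{CM} and, for all rational slopes, by Mellit \cite{Mel}.

\medskip\noindent{\bf Rotations.}
Setting $t=q^{-1}$ gives a product formula, and its values at roots of unity count objects with rotational symmetry. This is the cyclic sieving phenomenon of Reiner, Stanton and White \cite{RSW}, established for cluster complexes by Eu and Fu \cite{EF}. The $\Sn$-equivariant version for noncrossing partitions is due to Armstrong, Reiner and Rhoades \cite{ARR} when $k=1$, and to Rhoades \cite{Rho1} for all $k$.

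\medskip\noindent{\bf Reflections.}
A reflection of the plane has eigenvalues $(1,-1)$, which do not satisfy $qt=1$. Thus reflections test a part of the bigrading that the product formula does not reach. Rao and Suk \cite{RS} introduced dihedral sieving, and Stier, Wellman and Xu \cite{SWX} connected it to $q,t$-Catalan numbers by counting symmetric clusters. Corteel, Josuat-Verg\`es and Vanden Wyngaerd \cite{CJV} studied the specialization at $-1$ in $q,t$-combinatorics. Douvropoulos and Josuat-Verg\`es \cite{DJV} defined the complex of {\sf cluster parking functions} and showed that its homology is the ungraded parking module, twisted by the sign. Josuat-Verg\`es \cite[Conjectures 1.3 and 1.4]{JV} then conjectured that for $W=\Sn$ and $k=1$ this homology agrees with the diagonal coinvariants as a module for $\Sn$ {\em and} the dihedral group, up to a sign character. As reported in \cite{JV}, Pouillart proved the part of this conjecture that concerns rotations. The Fuss case is proposed there as a further problem.

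\subsection{A Motivating Example}
The diagonal coinvariants of $\mathfrak{S}_3$ have Frobenius series
\[
s_3+(q+t+q^2+qt+t^2)\,s_{21}+(q^3+q^2t+qt^2+t^3+qt)\,s_{111}.
\]
At $(q,t)=(1,-1)$ this is $s_3+s_{21}-s_{111}$.

Now reflect a pentagon. Three dissections are preserved: the empty one, a single diagonal, and a triangulation. Their contributions to the Lefschetz number of the cluster parking complex add up to
\[
h_3-h_1h_2-p_1p_2=-(s_3+s_{21}-s_{111}).
\]
Next reflect a triangle. Three noncrossing partitions are preserved, of ranks $2$, $1$ and $0$. If we weight them by $(-1)^{\rk}$, their contributions add up to
\[
h_3-h_1h_2+p_1p_2=-\omega(s_3+s_{21}-s_{111}).
\]
We will show that both agreements persist for all $n$ and $k$.

\subsection{Outline of the Paper}
\ \par\noindent{\bf Section \ref{sec:background}:}
We fix notation and recall the facts that we need about the rational shuffle function $\PP_{n,b}(q,t)$. For $b=kn+1$ it is the character of the module $R^{(k)}_n$ of higher diagonal coinvariants.

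\medskip\noindent{\bf Section \ref{sec:complex}:}
We define a simplicial complex $\CPF(n,b)$ for each coprime pair $(n,b)$. It is the cluster parking complex when $b=kn+1$. We show that its reduced homology lies in degree $n-2$, and that the choice of a side of the polygon filters this homology by the area statistic (Theorem \ref{th:homology}).

\medskip\noindent{\bf Section \ref{sec:character}:}
Here we prove the main result (Theorem \ref{th:main}). A symmetry of the $(b+1)$-gon with eigenvalues $q,t$ acts on the homology with equivariant trace $\pm\PP_{n,b}(q,t)$. In particular,
\[
\widetilde H_{n-2}\big(\CPF(n,kn+1)\big)\;\cong\;R^{(k)}_n\otimes\varepsilon
\qquad\text{over }\Dih_{kn+2}\times\Sn,
\]
where $\varepsilon$ is an explicit sign character of the dihedral group. This proves the conjecture of Josuat-Verg\`es along with its Fuss and rational extensions.

\medskip\noindent{\bf Section \ref{sec:nc}:}
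We prove the companion statement for noncrossing partitions (Theorem \ref{th:nc}):
\[
\bigoplus_i\CC\big[\Park^{(k)}_{n,i}\big]\otimes{\det}^{i}\;\cong\;R^{(k)}_n\otimes\sgn\otimes\varepsilon
\qquad\text{over }\Dih_{kn}\times\Sn,
\]
where $\Park^{(k)}_{n,i}$ is the set of noncrossing parking functions of rank $i$. So the two dihedral actions in \cite{Arm} both come from a single representation of $GL_2$.

\medskip\noindent{\bf Section \ref{sec:future}:}
We close with two open problems.

\begin{disclaimer}
We treat only the symmetric groups, and the dihedral subgroups see only part of the bigrading. Our results are therefore a partial answer to the problem in \cite{Arm}, which is posed for all Weyl groups. The isomorphisms above are obtained by comparing characters and are not given by explicit maps.
\end{disclaimer}

\section{Parking Functions and Diagonal Coinvariants}\label{sec:background}

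Throughout, $n\geq2$ and $b\geq2$ are coprime integers, and $[n]=\{1,\dots,n\}$. We set
\[
\theta:=b/n,\qquad \ell(j):=\lceil\theta j\rceil,\qquad \delta:=(n-1)(b-1)/2 .
\]
For $0<j<n$ the number $\theta j$ is not an integer, so that
\begin{equation}\label{eq:ell}
\theta j<\ell(j)<\theta j+1\qquad\text{and}\qquad \ell(j)+\ell(n-j)=b+1 .
\end{equation}

\subsection{Symmetric Functions}
Let $\Lambda$ be the ring of symmetric functions over $\CC$, with the usual $h_j,e_j,p_j$ and involution $\omega$. The {\sf characteristic} of a class function $\chi$ on $\Sn$ is $\frac1{n!}\sum_w\chi(w)p_{{\rm type}(w)}$. We write $f\mapsto f^{(d)}$ for the $\CC$-algebra map with $p_i\mapsto p_{di}$. On power series it also sends $x\mapsto x^d$ and $y\mapsto y^d$. Put
\[
H=H(y):=\sum_{j\geq0}h_jy^j=\exp\sum_{i\geq1}\frac{p_iy^i}{i},
\qquad\text{so that}\qquad H^{-1}=\sum_{j\geq0}(-1)^je_jy^j .
\]
If $\zeta$ is a primitive $d$-th root of unity, the exponential form gives
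\begin{equation}\label{eq:Hd}
H^{(d)}=H(y)H(\zeta y)\cdots H(\zeta^{d-1}y).
\end{equation}
The following standard fact turns fixed point counts into symmetric functions.

\begin{lemma}\label{lem:labels}
Let $g$ permute a finite set $\mathcal C$, and let $\wt:\mathcal C\to\mathbb Z_{\geq0}$ be a $g$-invariant function with sum $n$. A {\sf labelling} is a map $f:[n]\to\mathcal C$ with $|f^{-1}(C)|=\wt(C)$ for all $C$. The class function that sends $w$ to the number of labellings with $f\circ w=g\circ f$ has characteristic $\prod_O h_{\wt(O)}^{(|O|)}$. Here $O$ runs over the $g$-orbits, and $\wt(O)$ is the common weight of the members of $O$.
\end{lemma}

\begin{proof}
An $r$-cycle of $w$ can be mapped to $O$ only if $|O|$ divides $r$. It can then be mapped in $|O|$ ways, each giving $r/|O|$ labels to every member of $O$. Let $u_O$ record the weight of $O$. By the exponential formula, the generating function over all $n$ and all weights is
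\[
\prod_O\exp\sum_{s\geq1}\frac{|O|\,p_{s|O|}\,u_O^s}{s|O|}=\prod_O\sum_{j\geq0}h_j^{(|O|)}u_O^j.\qedhere
\]
\end{proof}

\subsection{Rational Parking Functions}
For a map $\pi:[n]\to\{0,1,\dots,b-1\}$, set
\[
\eta(v):=v-\theta\cdot\#\{i:\pi(i)<v\}\qquad\text{and}\qquad|\pi|:=\sum_i\pi(i).
\]
Thus $\eta(0)=\eta(b)=0$. We call $\pi$ a {\sf parking function} if $\eta(v)<0$ for all integers $0<v<b$. There are $b^{n-1}$ of these. Their $\Sn$-orbits are the rational Dyck paths, and $\delta-|\pi|$ is the usual {\sf area} (see \cite{ALW}). Taking one $\pi$ from each orbit, define
\begin{equation}\label{eq:a}
a(q):=\sum_\pi q^{|\pi|}\prod_{u=0}^{b-1}e_{|\pi^{-1}(u)|}.
\end{equation}

\subsection{The Bigrading}
In $\CC[x_1,y_1,\dots,x_n,y_n]$, let $\mathcal I$ be the ideal generated by the diagonal invariants without constant term, and let $\mathcal J$ be the ideal generated by the alternants. The module of {\sf higher diagonal coinvariants} is
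\[
R^{(k)}_n:=\sgn^{k-1}\otimes\mathcal J^{k-1}/\mathcal I\mathcal J^{k-1}.
\]
The group $GL_2$ acts on each pair $(x_i,y_i)$ and commutes with $\Sn$. The character of $GL_2\times\Sn$ is the bigraded Frobenius series, with $q,t$ read as eigenvalues.

Let $\PP(q,t)=\PP_{n,b}(q,t)$ be the {\sf rational shuffle function}, the symmetric function of degree $n$ that enumerates parking functions by area and dinv \cite{ALW,GN,Mel}. We need only the following known properties.

\begin{theorem}\label{th:known}\
\begin{enumerate}
\item $\PP(q,t)=\PP(t,q)$, and $\PP(q,1)=q^\delta a(q^{-1})$.
\item $q^\delta(1+q+\dots+q^{b-1})\,\PP(q,q^{-1})=(-1)^n[y^n]\prod_{i=0}^{b-1}H(q^iy)^{-1}$.
\item If $b=kn+1$, then $\PP=\nabla^ke_n$ is the bigraded Frobenius series of $R^{(k)}_n$.
\end{enumerate}
\end{theorem}

The second formula in (1) is immediate from the definition. Mellit \cite{Mel} identified $\PP$ with the operator formula of Gorsky and Negu\c t \cite{GN}. That formula is symmetric in $q$ and $t$, satisfies (2) (see \cite{GN,GLWX}), and equals $\nabla^ke_n$ for $b=kn+1$. The interpretation of $\nabla^ke_n$ in (3) is due to Haiman \cite{Hai}; see also \cite[Section 6]{HHLRU}. For $g\in GL_2$ with eigenvalues $q,t$, we write $\PP(g):=\PP(q,t)$.

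Let $\Dih_N\subseteq O(2)$ be the symmetry group of a regular $N$-gon. It is generated by the rotation $\rho$ through $2\pi/N$ and a reflection $\sigma$ that fixes the midpoint of an edge. If $N$ is odd, all reflections are conjugate to $\sigma$. If $N$ is even there is one more class, represented by $\sigma\rho$, whose axis passes through two vertices.

\begin{definition}
When $(n-1)N$ is even, let $\varepsilon$ be the linear character of $\Dih_N$ with
\[
\varepsilon(\rho)=(-1)^{n-1}\qquad\text{and}\qquad\varepsilon(\sigma)=(-1)^\delta .
\]
\end{definition}

The parity condition holds for $N=b+1$ and for $N=kn$. By Theorem \ref{th:known}(1),
\begin{equation}\label{eq:targets}
\PP(1)=a(1),\qquad\varepsilon(\sigma)\PP(\sigma)=a(-1),\qquad
\varepsilon(\sigma\rho)\PP(\sigma\rho)=(-1)^{n-1}a(-1).
\end{equation}

\section{Rational Cluster Parking Functions}\label{sec:complex}

\subsection{Definition of the Complex}
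Let $\mathcal E$ be the set of edges of a regular $(b+1)$-gon, and let $X=\mathcal E\sqcup[n]$. The elements of $[n]$ are called {\sf labels}. A {\sf piece} is a subset $I\sqcup A$ of $X$ in which $A$ is a nonempty proper subset of $[n]$ and $I$ is an arc of $\ell(|A|)$ consecutive edges. Its {\sf weight} is $|A|$. By \eqref{eq:ell} the complement of a piece is a piece. A pair of complementary pieces is a {\sf labelled diagonal}, and the two pieces are its {\sf sides}.

\begin{definition}
Two labelled diagonals are {\sf compatible} if a side of one is disjoint from a side of the other. Let $\CPF(n,b)$ be the simplicial complex whose faces are the sets of pairwise compatible labelled diagonals. The group $\Dih_{b+1}\times\Sn$ acts on it through its action on $X$.
\end{definition}

\begin{example}
If $b=kn+1$, then $\ell(j)=kj+1$ for $1\leq j\leq n$. A face is a dissection of the $(kn+2)$-gon into cells whose numbers of sides have the form $kr+2$, together with a distribution of the labels that puts $r$ labels in such a cell. This is the cluster parking complex of \cite{DJV}. The dihedral action is the one in \cite{JV}, since for $n\geq3$ only one lift of the action on dissections commutes with $\Sn$ \cite[Theorem 1.2]{JV}.

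For general $b>n$, forgetting the labels gives the complex $\widehat{\sf Ass}(n,b)$ of Armstrong, Rhoades and Williams \cite{ARW}. For instance, $\CPF(3,5)$ has $18$ vertices, $54$ edges and $12$ triangles, so its reduced Euler characteristic is $-25$. Note that it is not pure and that its dimension exceeds $n-2$.
\end{example}

Fix the {\sf root edge} of the polygon to be an edge preserved by $\sigma$, and identify the rest of the boundary with the interval $[0,b]$. Each labelled diagonal has one side that avoids the root edge, and we write this side as $([u,v],A)$. Two labelled diagonals are compatible exactly when these sides are nested or disjoint as subsets of $X$. (Intervals are regarded as sets of edges, so $[0,2]$ and $[2,5]$ are disjoint.) In this section we identify a face with the resulting family of pieces.

\subsection{Homology and the Area Filtration}
Given a face $F$ and a label $i$, let $\pi_F(i)$ be the left endpoint of the smallest piece of $F$ that contains $i$. Put $\pi_F(i)=0$ if there is no such piece. Deleting a piece cannot increase any value of $\pi_F$. Hence the faces with $|\pi_F|\leq c$ form an $\Sn$-stable subcomplex for each $c$.

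\begin{theorem}\label{th:homology}
The reduced homology of $\CPF(n,b)$ vanishes outside degree $n-2$. The filtration by $|\pi_F|$ induces a filtration of $\widetilde H_{n-2}(\CPF(n,b);\CC)$ whose associated graded module has Frobenius series $a(q)$. In particular, this homology has dimension $b^{n-1}$.
\end{theorem}

The proof is a labelled version of two ideas about rational associahedra. The tight pieces below are the ``lasers'' of \cite{ARW}, and their use to cancel all other faces parallels the collapse found by Rhoades \cite{Rho2}. We begin by describing the faces with a given $\pi_F$. Write $R_u:=\pi^{-1}(u)$.

\begin{lemma}\label{lem:shape}
Let $F$ be a face and let $\pi=\pi_F$. Then $\pi$ is a parking function. Moreover, every piece $([u,v],A)$ of $F$ satisfies
\begin{equation}\label{eq:shape}
A=B\cup R_{u+1}\cup\dots\cup R_{v-1}\qquad\text{for some }\ \emptyset\neq B\subseteq R_u .
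\end{equation}
\end{lemma}

\begin{proof}
Let $([u,v],A)$ be a piece of $F$ or the pair $([0,b],[n])$, and let $u<t<v$ be an integer. Each $i\in A$ with $\pi(i)\geq t$ lies in a piece whose interval is contained in $[t,v]$. The maximal pieces of this kind are disjoint, and by \eqref{eq:ell} each has length greater than $\theta$ times its weight. Therefore
\begin{equation}\label{eq:key}
\theta\cdot\#\{i\in A:\pi(i)\geq t\}<v-t .
\end{equation}
For $([0,b],[n])$ this says that $\eta(t)<0$, so $\pi$ is a parking function.

Now let $([u,v],A)$ be a piece. Every $i\in A$ has $u\leq\pi(i)<v$. Conversely, suppose that $u<\pi(i)<v$. The smallest piece containing $i$ meets $([u,v],A)$ and does not contain it, so $i\in A$. This gives \eqref{eq:shape} with $B=A\cap R_u$. If $B$ were empty, then \eqref{eq:key} with $t=u+1$ would give $\theta|A|<\ell(|A|)-1$, contrary to \eqref{eq:ell}.
\end{proof}

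Fix a parking function $\pi$, and note that $R_0\neq\emptyset$ because $\eta(1)<0$. Call $(u,B)$ a {\sf start} if $\emptyset\neq B\subseteq R_u$ and $(u,B)\neq(0,R_0)$. For any $B\subseteq R_u$ and $v>u$, put
\[
\lambda(u,B):=\eta(u)-\theta|R_u\setminus B|,\qquad A_v:=B\cup R_{u+1}\cup\dots\cup R_{v-1}.
\]
Then
\begin{equation}\label{eq:level}
\eta(v)-\lambda(u,B)=(v-u)-\theta|A_v| .
\end{equation}
For a start we have $\lambda(u,B)<0=\eta(b)$, so there is a least $v>u$ with $\eta(v)>\lambda(u,B)$. For this $v$ define $P(u,B):=([u,v],A_v)$. The set $A_v$ is nonempty and misses an element of $R_0$. Also \eqref{eq:level} and the minimality of $v$ give $v-u-1\leq\theta|A_v|<v-u$. Since $\theta|A_v|$ is not an integer, $P(u,B)$ is a piece. We call the pieces of this form {\sf tight}.

\begin{lemma}\label{lem:tight}\
\begin{enumerate}
\item If $u\neq u'$, then $P(u,B)$ and $P(u',B')$ are compatible. The pieces $P(u,B)$ and $P(u,B')$ are compatible if and only if $B$ and $B'$ are nested.
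\item A face $F$ of tight pieces has $\pi_F=\pi$ if and only if it contains $P(u,R_u)$ for every $u>0$ with $R_u\neq\emptyset$.
\item If $\pi_F=\pi$ and $P=([u,v],A)\in F$, then $(u,A\cap R_u)$ is a start and $P(u,A\cap R_u)\subseteq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let the two intervals be $[u,v]$ and $[u',v']$ with $u<u'$. If $v\leq u'$ the pieces are disjoint. Otherwise
\[
\lambda(u',B')\leq\eta(u')\leq\lambda(u,B)<\eta(v).
\]
Hence $v'\leq v$, and the second piece lies inside the first. When $u=u'$ the pieces share an edge, so they are compatible only if they are nested, and then $B$ and $B'$ are nested. Conversely, $B'\subseteq B$ gives $\lambda(u,B')\leq\lambda(u,B)$, and so $P(u,B')\subseteq P(u,B)$.

For (2), a tight piece containing a label $i\in R_u$ has left endpoint at most $u$. Equality holds exactly for the pieces $P(u,B)$ with $i\in B$. The sets $B$ used by $F$ at $u$ form a chain, so they cover $R_u$ only if $R_u$ is among them. There is no condition at $u=0$.

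For (3), put $B=A\cap R_u$. Lemma \ref{lem:shape}, \eqref{eq:level} and \eqref{eq:ell} give $B\neq\emptyset$ and $\lambda(u,B)<\eta(v)\leq0$. Since $\lambda(0,R_0)=0$, the pair $(u,B)$ is a start. The inclusion follows from the minimality in the definition of $P(u,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:homology}]
Filter the augmented chain complex by $|\pi_F|$. By Lemma \ref{lem:shape}, the associated graded complex is a direct sum of complexes $C^\pi$, one for each parking function $\pi$. Here $C^\pi$ is spanned by the faces with $\pi_F=\pi$, and its differential retains only those deletions that preserve $\pi_F$.

Filter $C^\pi$ in turn by the number of pieces that are not tight. The graded complex splits according to the set $\mathcal N$ of such pieces. We claim that the summand is acyclic when $\mathcal N\neq\emptyset$. Choose a member $P=([u,v],A)$ of $\mathcal N$ that is minimal under inclusion, and let $P'=P(u,A\cap R_u)\subsetneq P$. Let $F$ be a face in this summand. A piece of $F$ that contains $P$ or is disjoint from $P$ is compatible with $P'$. Any other piece of $F$ lies strictly inside $P$, so it is a tight piece $P(u',B')$, with $B'\subseteq A\cap R_u$ if $u'=u$. By Lemma \ref{lem:tight}(1) it too is compatible with $P'$. Moreover, adding or removing $P'$ does not change $\pi_F$, because every piece between $P'$ and $P$ has left endpoint $u$. Thus the summand is a cone on $P'$, which proves the claim.

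It follows that $C^\pi$ has the same homology as its subcomplex spanned by faces of tight pieces. By Lemma \ref{lem:tight}, such a face consists of the required pieces $P(u,R_u)$, $u>0$, together with an arbitrary chain of nonempty proper subsets of each nonempty $R_u$. These chains form the barycentric subdivision of the boundary of the simplex on $R_u$. Its reduced homology is the sign representation of $\mathfrak S_{R_u}$, carried by chains with $|R_u|-1$ members. So $C^\pi$ has one-dimensional homology, carried by faces with
\[
(|R_0|-1)+\sum_{u>0}|R_u|=n-1
\]
pieces, and the stabilizer $\prod_u\mathfrak S_{R_u}$ of $\pi$ acts on it by the sign.

All of the graded homology lies in the single degree $n-2$, so the spectral sequence of the filtration degenerates. The orbit of $\pi$ contributes $q^{|\pi|}\prod_ue_{|R_u|}$, and these terms sum to \eqref{eq:a}.
\end{proof}

\section{The Dihedral Character}\label{sec:character}

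We come to the main theorem.

\begin{theorem}\label{th:main}
For every $g\in\Dih_{b+1}$, the class function on $\Sn$ given by
\[
w\mapsto{\rm tr}\big((g,w)\ \big|\ \widetilde H_{n-2}(\CPF(n,b);\CC)\big)
\]
has characteristic $\varepsilon(g)\,\PP_{n,b}(g)$. In particular, for all $k\geq1$ there is an isomorphism of $\Dih_{kn+2}\times\Sn$-modules
\[
\widetilde H_{n-2}\big(\CPF(n,kn+1);\CC\big)\cong R^{(k)}_n\otimes\varepsilon .
\]
\end{theorem}

The area filtration is not preserved by the dihedral group, so we cannot read the traces from Theorem \ref{th:homology}. Instead we will compute Lefschetz numbers.

\subsection{Symmetric Dissections}
A face is a family of nested or disjoint subsets of $X$, so it determines a tree. The edges of the tree are the labelled diagonals. Each element of $X$ sits at a node, and removing an edge separates $X$ into the two sides of that diagonal. This tree does not depend on the root edge \cite{Bun}. We call its nodes {\sf cells}. The {\sf weight} of a cell is the number of labels that sit there. The {\sf branches} of a cell are the far sides of the diagonals adjacent to it, and they are pairwise disjoint.

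Replacing each piece $I\sqcup A$ of a face by the weighted arc $(I,|A|)$ gives a {\sf dissection} $D$. The dissection still determines the tree and its weights. Indeed, two pieces of a face that avoid the root edge are disjoint if their arcs are disjoint, and otherwise they are nested in the order of their weights. The faces lying over $D$ correspond to the labellings of its cells.

Suppose that $(g,w)$ preserves a face over $D$. It permutes the vertices of this face with sign $(-1)^{|D|-|D/g|}$, where $D/g$ is the set of $g$-orbits of diagonals. By the Hopf trace formula, Theorem \ref{th:homology} and Lemma \ref{lem:labels}, the characteristic in Theorem \ref{th:main} equals $(-1)^{n-1}L_g$, where
\begin{equation}\label{eq:L}
L_g:=\sum_{D:\ gD=D}(-1)^{|D/g|}\prod_{O}h^{(|O|)}_{\wt(O)}
\end{equation}
and $O$ runs over the $g$-orbits of cells of $D$.

To evaluate these sums we look inside a branch. A {\sf filling} of weight $j$, for $1\leq j\leq n$, is defined recursively as follows. Choose disjoint weighted intervals in $[0,\ell(j)]$ with total weight at most $j$, where an interval of weight $i$ has $0<i<j$ and length $\ell(i)$. Give the unused weight to the outer cell, and choose a filling of each interval. The dissections of the polygon are exactly the fillings of weight $n$.

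Let $-U_j$ be the sum \eqref{eq:L} taken over fillings of weight $j$ with $g=1$. Let $-V_j$ be the same sum with $g$ the reversal of $[0,\ell(j)]$. The extra minus sign accounts for the diagonal that bounds a branch. Thus
\begin{equation}\label{eq:LUV}
L_1=-U_n\qquad\text{and}\qquad L_\sigma=-V_n .
\end{equation}
From now on all series are taken modulo $y^{n+1}$. Set
\[
Z:=x+\sum_{j=1}^nU_j\,y^jx^{\ell(j)}\qquad\text{and}\qquad Y:=x+\sum_{j=1}^nV_j\,y^jx^{\ell(j)} .
\]

\begin{lemma}\label{lem:rec}
For $1\leq j\leq n$ we have
\begin{equation}\label{eq:rec}
[y^jx^{\ell(j)}]\ \frac{H}{1-Z}=0\qquad\text{and}\qquad
[y^jx^{\ell(j)}]\ \frac{H\cdot(1+Y)}{1-Z^{(2)}}=0 .
\end{equation}
These equations determine the $U_j$ and the $V_j$.
\end{lemma}

\begin{proof}
Read the boundary of the outer cell from left to right. It is a word whose letters are uncovered edges, each contributing $x$, and filled intervals, each contributing $U_iy^ix^{\ell(i)}$. The factor $H$ records the weight of the outer cell. So the first coefficient consists of the single term $U_j$ together with the sum over all fillings, which is $-U_j$.

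For a symmetric filling this word is a palindrome. Each letter of its left half occurs together with its mirror image, and these pairs contribute $Z^{(2)}$. At the center there is either nothing, or an edge, or an interval with a symmetric filling. These contribute $1+Y$. As before, the coefficient is $V_j-V_j$.

Finally, each equation expresses $U_j$ or $V_j$ by terms of smaller index.
\end{proof}

\subsection{Factoring Lattice Paths}
For $q=\pm1$, let $\A_q$ be the ring of power series over $\Lambda$ in variables $x,y$ subject to
\[
xy=qyx\qquad\text{and}\qquad y^{n+1}=0 .
\]
We always expand its elements in the monomials $y^vx^u$, and in this way we identify $\A_1$ and $\A_{-1}$ as vector spaces. The {\sf height} of $y^vx^u$ is $u-\theta v$. A series is {\sf high} if its constant term is $1$ and its other monomials have height $\geq0$. It is {\sf low} if its constant term is $1$ and its other monomials have height $<0$. The high series form a group, as do the low series, and these groups meet only in $1$. Hence a series has {\em at most one} factorization as a low series times a high series.

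The next lemma is a Wiener--Hopf factorization of a familiar kind; compare Gessel \cite{Ges1}, and \cite{Ges2} for the use of $q$-commuting variables.

\begin{lemma}\label{lem:WH}
In $\A_q$ there is a factorization $H-x=Q_q\,(1-Z_q)$ in which $Q_q$ is low and
\[
Z_q=x+\sum_{j=1}^n(-1)^ja_j(q)\,y^jx^{\ell(j)},
\]
with $a_j(q)\in\Lambda$ of degree $j$ and $a_n(q)=a(q)$. Furthermore,
\begin{equation}\label{eq:vanish}
[y^jx^{\ell(j)}]\ H\,(1-Z_q)^{-1}=0\qquad\text{for }1\leq j\leq n .
\end{equation}
In particular, $Z_1=Z$.
\end{lemma}

\begin{proof}
A {\sf path} is a finite sequence $(r_0,\dots,r_{u-1})$ of nonnegative integers. Give it the weight
\[
\prod_{i=0}^{u-1}\big((-1)^{r_i}e_{r_i}y^{r_i}x\big)=(-1)^jq^{\sum ir_i}\Big(\prod_ie_{r_i}\Big)y^jx^u,
\qquad j=\sum_ir_i .
\]
The sum of all weights is $(1-H^{-1}x)^{-1}$. The height of the path at time $t$ is $t-\theta(r_0+\dots+r_{t-1})$. Call a nonempty path {\sf primitive} if its height is nonnegative at the end and negative at all earlier positive times. Let $Z_q$ be the sum of the weights of the primitive paths.

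The only primitive path with $j=0$ has weight $x$. If $j>0$, the final height lies in $[0,1)$, so $u=\ell(j)$. The primitive paths with $j=n$ are the sequences $(|R_0|,\dots,|R_{b-1}|)$ that come from parking functions. Thus $Z_q$ has the stated form.

Every path is uniquely a concatenation of primitive paths, followed by a path whose height is negative at all positive times. The weights of paths of the latter kind sum to a low series $T$. So $(1-H^{-1}x)^{-1}=(1-Z_q)^{-1}T$, and we may take $Q_q=HT^{-1}$.

The factorization can be rewritten as
\begin{equation}\label{eq:rewrite}
H\,(1-Z_q)^{-1}=Q_q+x\,(1-Z_q)^{-1}.
\end{equation}
The nonconstant monomials of $Q_q$ have height $<0$, and those of the last term have height $\geq1$. This proves \eqref{eq:vanish}. For $q=1$, Lemma \ref{lem:rec} now gives $Z_1=Z$.
\end{proof}

\subsection{The Quaternion Norm}
The series in $x^2$ and $y^2$ form a central subring $\mathcal Z$ of $\A_{-1}$, which is also a subring of $\A_1$. Over $\mathcal Z$, the ring $\A_{-1}$ is a (truncated) quaternion algebra spanned by $1,x,y,yx$. Let $f\mapsto\bar f$ be the anti-automorphism with $\bar x=-x$ and $\bar y=-y$. It fixes $y^vx^u$ when $u$ and $v$ are both even, and it negates every other monomial. The {\sf norm}
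\[
\Nrm(f):=f\bar f
\]
is fixed by this map, so it lies in $\mathcal Z$. It follows that the norm is multiplicative. It takes high series to high series and low series to low series.

The following identity is what connects the parity of the area to mirror symmetry.

\begin{normlemma}\label{lem:norm}
We have $\Nrm(1-Z_{-1})=1-Z^{(2)}$.
\end{normlemma}

\begin{proof}
In $\A_{-1}$ we have $xH(-y)=H(y)x$. Together with \eqref{eq:Hd} this gives
\[
\Nrm(H-x)=\big(H(y)-x\big)\big(H(-y)+x\big)=H(y)H(-y)-x^2=(H-x)^{(2)} .
\]
Now apply Lemma \ref{lem:WH}, with $q=-1$ on the left and with $q=1$ on the right:
\[
\Nrm(Q_{-1})\cdot\Nrm(1-Z_{-1})=Q_1^{(2)}\cdot\big(1-Z^{(2)}\big).
\]
Each side is a low series times a high series, so the high factors are equal.
\end{proof}

\begin{corollary}\label{cor:Y}
We have $Y=-\overline{Z_{-1}}$. Moreover,
\begin{equation}\label{eq:same}
\frac{H\cdot(1+Y)}{1-Z^{(2)}}=H\,(1-Z_{-1})^{-1},
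\end{equation}
where the left side is computed in $\A_1$ and the right side in $\A_{-1}$.
\end{corollary}

\begin{proof}
By the Norm Lemma, $H(1-Z_{-1})^{-1}=H\,(1-\overline{Z_{-1}})\,(1-Z^{(2)})^{-1}$ in $\A_{-1}$. Left multiplication by a series in $y$ is the same operation in $\A_1$ and in $\A_{-1}$, and so is multiplication by an element of $\mathcal Z$. The last product may therefore be computed in $\A_1$. The series $-\overline{Z_{-1}}$ has the form $x+\sum_jc_jy^jx^{\ell(j)}$, and by \eqref{eq:vanish} it satisfies the equations \eqref{eq:rec} that determine $Y$.
\end{proof}

\subsection{Proof of the Main Theorem}
We must show that $L_g=(-1)^{n-1}\varepsilon(g)\PP(g)$. Up to conjugacy there are four cases.

\medskip\noindent{\bf The identity.}
By \eqref{eq:LUV} and Lemma \ref{lem:WH}, we have $L_1=(-1)^{n-1}a(1)$. This agrees with \eqref{eq:targets}.

\medskip\noindent{\bf The reflection $\sigma$.}
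Since $n$ and $b$ are not both even, conjugation negates $y^nx^b$. Corollary \ref{cor:Y} then gives $V_n=(-1)^na(-1)$. Hence $L_\sigma=(-1)^{n-1}a(-1)$, which agrees with \eqref{eq:targets}.

\medskip\noindent{\bf The reflection $g=\sigma\rho$, for $b+1$ even.}
Call the two fixed vertices north and south, and let $D$ be a $g$-stable dissection. If $g$ exchanges the two sides of a diagonal of $D$, we insert an auxiliary cell of weight $0$ at the midpoint of that edge of the tree. This is then the only fixed cell. Otherwise the fixed cells form a nonempty subtree. Each edge of this subtree has one side centered at north and the other centered at south, and we orient it toward north. A cell has at most one branch centered at north, so the subtree has a unique sink.

In either case there is a unique fixed cell with no branch centered at north. None of its branches contains both of the polygon edges at north, since such a branch would meet its mirror image and so be equal to it. We may therefore cut the boundary at north and read the branches of this cell as a palindrome on $[0,b+1]$.

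Conversely, any such palindrome of total weight at most $n$, with symmetric choices of fillings, gives a $g$-stable dissection. Two branches determine the same diagonal only when they are complementary mirror images. This is the case of the auxiliary cell. It is counted correctly, because the pair contributes one orbit of diagonals and $h_0=1$. As in Lemma \ref{lem:rec}, we obtain
\[
L_{\sigma\rho}=[y^nx^{b+1}]\ \frac{H\cdot(1+Y)}{1-Z^{(2)}}
=[y^nx^{b+1}]\ x\,(1-Z_{-1})^{-1}=(-1)^n\,[y^nx^b]\,(1-Z_{-1})^{-1}.
\]
Here we used \eqref{eq:same}, then \eqref{eq:rewrite}, and then $xy^n=(-1)^ny^nx$. The monomial $y^nx^b$ has height $0$, and every other monomial of $Z_{-1}$ has positive height. So its coefficient in $(1-Z_{-1})^{-1}$ equals its coefficient in $Z_{-1}$, namely $(-1)^na(-1)$. Thus $L_{\sigma\rho}=a(-1)$, in agreement with \eqref{eq:targets}.

\medskip\noindent{\bf A rotation $g=\rho^s$ of order $d>1$.}
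Put $\zeta=e^{2\pi is/(b+1)}$ and $M=(b+1)/d$. No nontrivial rotation preserves a proper arc. So a $g$-stable dissection has a unique fixed cell, where for $d=2$ we again allow an auxiliary cell. The branches of this cell are permuted freely. They descend to a tiling of a cycle of $M$ edges by uncovered edges and filled intervals, and every such tiling of total weight at most $n/d$ occurs exactly once.

To count these tilings, choose the tile that covers a given edge, the position of that edge in the tile, and then a linear word for the remaining tiles. This gives
\[
L_g=[y^n]\ H\cdot S^{(d)},\qquad\text{where}\quad S(y):=[x^M]\ \frac{x\,\partial_xZ}{1-Z}.
\]
Taking the logarithmic derivative of $H-x=Q_1(1-Z)$, we find
\[
\frac{x\,\partial_xZ}{1-Z}=\frac{x}{H-x}+\frac{x\,\partial_xQ_1}{Q_1}.
\]
Every monomial of the last term has negative height, while $y^jx^M$ has positive height for $j\leq n/d$. So $S$ agrees with $H^{-M}$ in all the degrees that matter. By \eqref{eq:Hd},
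\[
L_g=[y^n]\ H\cdot\big(H^{(d)}\big)^{-M}=[y^n]\prod_{i=1}^{b}H(\zeta^iy)^{-1}.
\]
Now use Theorem \ref{th:known}(2) and the identity $1+\zeta+\dots+\zeta^{b-1}=-\zeta^{-1}$ to get
\[
L_g=(-1)^{n-1}\zeta^{\delta+n-1}\,\PP(\zeta,\zeta^{-1}).
\]
Since $\delta+n-1=(n-1)(b+1)/2$, we have $\zeta^{\delta+n-1}=(-1)^{(n-1)s}=\varepsilon(g)$.

\medskip
This proves the character formula. The isomorphism follows from Theorem \ref{th:known}(3).\qed

\subsection{A Signed Count of Parking Functions}
Let $\beta_n(J)$ be the number of permutations of $[n]$ with descent set $J$.

\begin{corollary}\label{cor:descents}
Let $J=\{0<j<n:\ \ell(j)\equiv b \bmod 2\}$. Summing over all parking functions,
\[
\sum_\pi(-1)^{|\pi|}=(-1)^{n-1-|J|}\,\beta_n(J).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{th:main} and \eqref{eq:targets}, the left side is the trace of $(\sigma,1)$ on homology. The pieces of a face that avoid the root edge have distinct label sets, so a face preserved by $(\sigma,1)$ consists of pieces centered in $[0,b]$. A centered interval of length $\ell(j)$ exists exactly when $j\in J$. Thus the preserved faces are the chains of subsets of $[n]$ with sizes in $J$. The sum of $(-1)^{|F|}$ over these chains is $(-1)^{|J|}\beta_n(J)$, by the inclusion-exclusion formula for $\beta_n$ \cite[Section 2.2]{EC1}. Now apply the Hopf trace formula.
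\end{proof}

For $b=n+1$ this is Kreweras' relation between parking functions and Euler numbers \cite{Kre}. The corollary also shows that $a(-1)\neq0$. Since the reflections generate the dihedral group, $\varepsilon$ is the {\em only} sign character for which Theorem \ref{th:main} can hold.

\section{$k$-Divisible Noncrossing Partitions}\label{sec:nc}

In this section $b=kn+1$. Let $NC^{(k)}(n)$ be the set of noncrossing partitions of the vertices of a regular $kn$-gon in which every block has size divisible by $k$. The rank $\rk$ of such a partition is $n$ minus its number of blocks. This is the type $A$ case of $NC^{(k)}(W)$, and the automorphisms $L^*$ and $R^*$ of \cite[Section 4.3]{Arm} act on it as reflections of the polygon.

A {\sf noncrossing parking function} \cite{ARR,Rho1} is an element of $NC^{(k)}(n)$ together with a labelling of its blocks, in which a block of size $kr$ receives $r$ labels. Let $\Park^{(k)}_{n,i}$ be the set of those with rank $i$, and let $\det$ be the determinant character of $\Dih_{kn}$.

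\begin{theorem}\label{th:nc}
There is an isomorphism of $\Dih_{kn}\times\Sn$-modules
\[
\bigoplus_{i=0}^{n-1}\CC\big[\Park^{(k)}_{n,i}\big]\otimes{\det}^i\;\cong\;R^{(k)}_n\otimes\sgn\otimes\varepsilon .
\]
\end{theorem}

To prove this we first solve for $Z_{-1}$ in closed form. The automorphism $p_i\mapsto-p_i$ of $\Lambda$ sends $(-1)^re_r$ to $h_r$, and it commutes with $f\mapsto f^{(2)}$. Let $K_q$ be the image of $Z_q$ under this map, so that
\[
K_q=x+\sum_{j=1}^n\omega a_j(q)\,y^jx^{kj+1}.
\]
For $t\geq1$ and $0\leq j\leq n$, we have $t-\theta j\geq0$ if and only if $t-kj\geq1$. Along a path the quantity $t-kj$ rises by at most $1$ at each step. So a primitive path consists of a first step $r$ followed by $kr$ primitive paths:
\begin{equation}\label{eq:K}
K_q=\sum_{r\geq0}h_r\,y^rx\,K_q^{kr}\qquad\text{in }\A_q .
\end{equation}
Write $K_1=xF$, so that $F=\sum_rh_ry^r(xF)^{kr}$. This is also the equation obtained by removing the block of the first point from a noncrossing partition. Hence $F$ enumerates the $k$-divisible noncrossing partitions of a row of points, where each point has weight $x$ and each block of size $kr$ has weight $h_ry^r$. Define
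\[
\Phi:=F^{(2)},\qquad\xi:=x^2\Phi,\qquad
\alpha:=\sum_{kr\text{ even}}h_ry^r\xi^{kr/2},\qquad
\gamma:=\sum_{kr\text{ odd}}h_ry^r\xi^{(kr-1)/2}.
\]
The equation for $F$ and \eqref{eq:Hd} give $\Phi=H(y\xi^{k/2})H(-y\xi^{k/2})$. That is,
\begin{equation}\label{eq:Phi}
\Phi=\alpha(y)\alpha(-y)\quad(k\text{ even}),\qquad\qquad\Phi=\alpha^2-\xi\gamma^2\quad(k\text{ odd}).
\end{equation}
Note that $\gamma=0$ when $k$ is even. When $k$ is odd, $\alpha$ is even in $y$ and $\gamma$ is odd in $y$.

\begin{lemma}\label{lem:closed}
We have $\omega a(-1)=[y^nx^{kn}]\,\Psi$, where $\Psi=\alpha$ for $k$ even and $\Psi=\Phi\,(1+\gamma x)/\alpha$ for $k$ odd.
\end{lemma}

\begin{proof}
Put $K=K_{-1}$. No monomial of $K$ has both exponents even, so $\bar K=-K$. The Norm Lemma now says that $1-K^2=1-K_1^{(2)}$, or $K^2=\xi$. Hence \eqref{eq:K} becomes
\[
K=\alpha x+\gamma xK .
\]
For $k$ even this reads $K=\Psi x$. For $k$ odd, $\alpha$ is central and $(\gamma x)^2=-\gamma^2x^2$. Multiplying the equation $(1-\gamma x)K=\alpha x$ on the left by $1+\gamma x$ gives
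\[
(1+\gamma^2x^2)K=(1+\gamma x)\alpha x .
\]
By \eqref{eq:Phi} we have $\Phi\,(1+\gamma^2x^2)=\alpha^2$, so again $K=\Psi x$. Now take the coefficient of $y^nx^{kn+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nc}]
We must show that each $g$ acts on the left side with characteristic $\varepsilon(g)\,\omega\PP(g)$.

Suppose first that $g$ is a rotation with eigenvalues $\zeta^{\pm1}$. This case is the type $A$ Weak Conjecture of \cite{ARR,Rho1}, which is proved in \cite{Rho1}. It states that $(g,w)$ fixes
\[
\lim_{q\to\zeta}\frac{\det(1-q^{kn+1}w)}{\det(1-qw)}
\]
noncrossing parking functions, with determinants taken on the reflection representation of $\Sn$. The characteristic of this class function is
\[
\frac{1}{1+\zeta+\dots+\zeta^{b-1}}\ [y^n]\prod_{i=0}^{b-1}H(\zeta^iy)=\zeta^\delta\,\omega\PP(\zeta,\zeta^{-1}),
\]
by Theorem \ref{th:known}(2). Since $\delta=kn(n-1)/2$, we have $\zeta^\delta=\varepsilon(g)$.

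Now let $g$ be a reflection, and consider a $g$-stable partition. A block whose convex hull meets the axis meets its own mirror image, so it is stable. The stable blocks are met in order along the axis. Their vertices cut the left half of the polygon into gaps. Each gap holds an arbitrary $k$-divisible noncrossing partition, which is mirrored on the right. By Lemma \ref{lem:labels}, a mirrored pair of gaps contributes $\Phi$. Thus a mirrored pair of vertices of a stable block, with the pair of gaps that follows it, contributes $\xi$.

Give each stable block a sign $-1$. The product of these signs is $(-1)^{n-\rk}$, since the other blocks come in pairs. A stable block with no vertex on the axis then contributes $1-\alpha$, and a stable block with exactly one vertex on the axis contributes $-x\gamma$.

For $g=\sigma$, the axis begins at the midpoint of an edge. We meet a first pair of gaps, then a sequence of blocks of the first kind, and at most one block of the second kind. The generating function is
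\[
G=\frac{\Phi\,(1-x\gamma)}{\alpha}.
\]
By \eqref{eq:Phi} we have $G(-y)=\Psi$. So the characteristic is
\[
(-1)^n[y^nx^{kn}]\,G=[y^nx^{kn}]\,\Psi=\omega a(-1).
\]

For $g=\sigma\rho$ with $kn$ even, two vertices lie on the axis. If they are in the same block, then it is the only stable block, and together with its gaps it contributes $1-\alpha$. Otherwise there is a block of the second kind at each end of the axis. The generating function is
\[
G'=1-\alpha+\frac{\xi\gamma^2}{\alpha}.
\]
For $k$ even this is $1-\Psi$. For $k$ odd it is $1-\Phi/\alpha$ by \eqref{eq:Phi}; in this case $n$ is even, and $\Phi/\alpha$ is the even part of $\Psi$ in $y$. In both cases the characteristic is
\[
(-1)^n[y^nx^{kn}]\,G'=(-1)^{n-1}\omega a(-1).
\]
Comparing with \eqref{eq:targets} completes the proof.
\end{proof}

Finally, we forget the labels. Let $\Cat^{(k)}_n(q,t)=\langle\nabla^ke_n,e_n\rangle$ be the $q,t$-Fuss-Catalan number.

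\begin{corollary}
Each of the following numbers equals $(-1)^{k\binom n2}\,\Cat^{(k)}_n(1,-1)$:
\begin{enumerate}
\item the number of $\sigma$-stable $(k+2)$-angulations of a $(kn+2)$-gon;
\item the sum of $(-1)^{\rk}$ over the $\sigma$-stable elements of $NC^{(k)}(n)$;
\item the sum of $(-1)^{|\pi|}$ over the Dyck paths for the pair $(n,kn+1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:targets} the stated value is $\langle a(-1),e_n\rangle$, which is (3). Pairing the characteristic of $\sigma$ in Theorem \ref{th:nc} with $h_n$ gives (2).

For (1), pair the identity $L_\sigma=(-1)^{n-1}a(-1)$ with $e_n$. This amounts to the substitution $p_i\mapsto(-1)^{i-1}$. It kills $h_r$ and $h_r^{(2)}$ for $r\geq2$, and it sends $h_1\mapsto1$ and $h_1^{(2)}\mapsto-1$. So only $(k+2)$-angulations survive in \eqref{eq:L}. Each has $n$ cells, and these form $|D/\sigma|+1$ orbits because the cell at the root edge is fixed. Hence each contributes $(-1)^{n-1}$.
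\end{proof}

Statement (1) is dihedral sieving for clusters, which was studied earlier in \cite{SWX}.

\section{Future Directions}\label{sec:future}

\subsection{Other Reflection Groups}
Josuat-Verg\`es \cite{JV} expects his conjecture to hold for every finite Coxeter group, with Gordon's ring \cite{Gor} in place of $R^{(1)}_n$. Theorem \ref{th:nc} suggests a noncrossing version as well. Together they predict an identity that does not mention the bigrading, and which should make sense in the noncrystallographic types.

\begin{problem}
For a finite Coxeter group $W$, compare the trace of a reflection on the homology of the cluster parking complex with the signed count $\sum(-1)^{\rk}$ of symmetric noncrossing parking functions. Is there a uniform substitute for the Norm Lemma?
\end{problem}

\subsection{The Second Grading}
Theorem \ref{th:homology} gives the homology of $\CPF(n,b)$ one filtration for each edge of the polygon and each direction of reading. Each of them has the graded character of one of the two gradings of $\PP_{n,b}$, in reverse order.

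\begin{problem}
Construct the isomorphism of Theorem \ref{th:main} explicitly, and describe the resulting action of $GL_2$ on homology. Can the isomorphism be chosen so that these filtrations become filtrations by degree in suitable linear combinations of the two sets of variables?
\end{problem}

\end{document}
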